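# Exponentially Many Spatially Localized Unstable Periodic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kuramoto-Sivashinsky equation with rigid boundary conditions has at least $e^{hL}$ distinct unstable periodic orbits for every sufficiently large length $L$, with $h>0$. Their periods are bounded independently of $L$. Each oscillates near one wall with an amplitude bounded below, and its time dependence decays exponentially into the domain at a rate independent of $L$. The proof uses no computer assistance and no genericity assumption.

---

Unstable periodic orbits (UPOs) are used both to compute averages over chaotic attractors and as targets for control [1]. Zoldi and Greenside [2] brought this approach to extensive chaos by computing 127 UPOs of the Kuramoto-Sivashinsky (KS) equation on an interval of length $50$. Most of their orbits varied in time on only part of the interval, and they suggested that such localization is typical of large systems. Later work has produced much larger numerical catalogues [3] and computer-assisted existence proofs [4].

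Each of these results concerns particular system sizes. They leave open whether localized UPOs survive as the system grows, whether the oscillating region keeps a finite width, and how the number of UPOs of bounded period depends on the size.

In this Letter, we give what is to our knowledge the first proof that localized UPOs exist in all large domains, together with an exponential lower bound on their number. We study the problem of Ref. [2],
$$
\partial_tu=-u\,\partial_xu-\partial_x^2u-\partial_x^4u,\qquad u=\partial_xu=0\ \text{ at }x=0,L. \tag{1}
$$
Brackets denote time averages, $m=\langle u\rangle$ is the mean pattern, and $v=\langle(u-m)^2\rangle$ is the variance.

**Theorem.** *There are positive constants $h,\kappa,C,T_0,v_0,L_0$ such that, for every $L\ge L_0$, Eq. (1) has at least $e^{hL}$ distinct periodic orbits with the following properties. The minimal period lies in $[T_0,2T_0]$, some Floquet multiplier lies outside the unit circle, and*
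$$
\max_x v(x)\ge v_0,\qquad v(x)\le Ce^{-\kappa x}\quad(0\le x\le L).
$$

The localization number of Ref. [2] is the fraction of the interval on which $v$ lies below a cutoff. For these orbits it is $1-O(1/L)$ for every fixed cutoff.

The orbits have two parts. Next to the wall is a long plateau whose Hopf modes are concentrated at the wall, by a known linear mechanism [5]. Beyond it is a steady, spatially chaotic background that the oscillation cannot penetrate. The main difficulty is to prove that the oscillation amplitude changes the wavelength of the background. The amplitude can then be tuned so that exponentially many backgrounds fit the same $L$.

Write $u=m(x)+rW(s,x)$, where $s=\omega t$ and $W$ is $2\pi$-periodic in $s$ with zero mean. With primes for $x$ derivatives and an integration constant $U$, Eq. (1) becomes
$$
m'''+m'+\tfrac12m^2+\tfrac12r^2\langle W^2\rangle=\tfrac12U^2, \tag{2}
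$$
$$
\omega\partial_sW+\mathcal AW+\tfrac r2\left(W^2-\langle W^2\rangle\right)'=0,\qquad \mathcal Aw=w''''+w''+(mw)'. \tag{3}
$$
Below, $\kappa>0$ may decrease and $C$ may increase from line to line.

We first study $r=0$, where Eq. (2) is Michelson's system [6]. Its flow in $x$ preserves volume and is reversed by $R(m,m',m'')=(-m,m',-m'')$. The equilibria $E_\pm$ have $m=\pm U$. We take $\varepsilon=U/2$ small. The eigenvalues at $E_-$ are $2\sigma$, $\nu=-\sigma+i\beta$ and $\bar\nu$, where $\sigma=\varepsilon+O(\varepsilon^3)$ and $\beta=1+O(\varepsilon^2)$.

Put $B=(m+m'')/\varepsilon$ and $\zeta=-(m''+im')/2\varepsilon$, and let dots denote derivatives in $X=\varepsilon x$. Then
$$
\dot B=2-\tfrac12(B+\zeta+\bar\zeta)^2,\qquad \dot\zeta=i\zeta/\varepsilon-\tfrac12\dot B .
$$
Setting $\zeta=Ae^{ix}$ and averaging over the fast phase gives
$$
\dot B=2-\tfrac12B^2-|A|^2,\qquad \dot A=\tfrac12BA. \tag{4}
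$$
This system has a *kink* $B=2\tanh X$, $A=0$, from $E_-$ to $E_+$. It also has a sphere of returning *arcs*, with $B=-2\tanh X$ and $|A|=a(X)=2\,\mathrm{sech}X$.

The *wall line* $m=m'=0$ is given by $B=-2\zeta$ with $\zeta$ real. It cuts the sphere transversally at $X=X_0$, where $\sinh X_0=2$. For small $\varepsilon$ it therefore cuts $W^s(E_-)$ transversally. We call the resulting solution on $[0,\infty)$ the *wall orbit*.

We will need averaging on half-lines as well as on bounded intervals. Near $E_-$, each system to which we apply it has the form $\dot Y=DY+Q(Y)$. Here $D$ is diagonal, its stable eigenvalues have real parts in $(-1.2,-0.8)$, and $Q=O(|Y|^2)$ uniformly in $\varepsilon$. The decaying solution with tail amplitude $c$ solves
$$
Y(X)=e^{DX}c-\int_X^\infty e^{D(X-X')}Q(Y(X'))\,dX'. \tag{5}
$$
For large $X$ this is a contraction in the norm $\sup e^{0.8X}|Y|$, uniformly in $\varepsilon$. Hence $Y$ is analytic in $c$ and Lipschitz in $Q$. By the Riemann-Lebesgue lemma, its envelope converges to the averaged solution with the same tail amplitude.

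The steady background is supplied by the following statement, whose proof adapts established ideas about heteroclinic cycles [7].

**(A)** *There are arbitrarily small $U_s$ such that, for $U$ near $U_s$, the steady flow has:*

- *an $R$-symmetric hyperbolic periodic orbit $\gamma$, whose period $\tau(U)$ has $d\tau/dU\ne0$;*
- *a transverse homoclinic orbit to $\gamma$;*
- *an "end orbit," along which $W^u(\gamma)$ meets the wall line transversally.*

*At $U=U_s$, a branch of $W^u(E_-)$, the "source orbit," lies in $W^s(\gamma)$, and it crosses $W^s(\gamma)$ with nonzero speed as $U$ varies. As $\varepsilon\to0$, all these orbits approach chains of kinks and arcs separated by plateaus near $\pm U$. At least every fourth plateau near $+U$, including the last one of the end orbit, is longer than $\varepsilon^{-3}$.*

To prove (A), call a symmetric orbit from $E_-$ to $E_+$ a *front*. McLeod, Raghavan and Troy [8] proved that the unique monotone solution on $[0,\infty)$ with $m(0)=0$ and $m(\infty)=U$ has $m''(0)\neq0$. A front made of one kink would be odd. It would also have only one zero, since $m'=2\varepsilon^2\mathrm{sech}^2X+O(\varepsilon^3)$ for bounded $X$. Their theorem therefore excludes it.

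Thus $W^u(E_-)$ misses $W^s(E_+)$, passes $E_+$, and returns along an arc to the plane $\Pi=\{B=0\}$. At the first crossing of $\Pi$, the offset in $\zeta$ between the two manifolds is real by symmetry. Afterwards the offset, measured at equal $B$, rotates at the rate $1+O(\varepsilon)$. So $\arg\zeta$ at the return is an analytic function of $U$ that diverges as $U\to0$.

At a sequence of isolated values of $U$ this angle equals $\pi/2$ modulo $\pi$. The return point is then fixed by $R$, giving a front with two kinks. As $U$ approaches one of these values, the distance spent near $E_+$ after the second kink diverges. The same argument gives isolated fronts with four kinks accumulating at that value.

The closed curve $W^s(E_-)\cap\Pi$ near $|\zeta|=2$ meets its mirror image at a point fixed by $R$. By analyticity, one of two cases holds:

(I) The order of this intersection is a fixed finite number $j_0$, except on a discrete set of small $U>0$.

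(II) The two curves coincide for all small $U$.

We treat both cases. Fix a four-kink front at a value $U_0$, which in case (I) we choose outside the exceptional set. Let $\Sigma$ be a symmetric section through its midpoint, with a complex coordinate $Z$ on which $R$ acts by conjugation. We arrange that $W^u(E_-)$ meets $\Sigma$ at $Z=i\delta(U)$, with $\delta>0$ on one side of $U_0$.

The flow acts on tail amplitudes in $W^s(E_-)$ by $c\mapsto ce^{\nu x}$. Its orbits are therefore labeled by $\varphi=\arg c+\chi\log|c|$, where $\chi=\beta/\sigma\approx1/\varepsilon$. Use coordinates $(\varphi,y)$ on $\Pi$, with $y=0$ on $W^s(E_-)$ and $\varphi=\varphi_0$ on the fixed line of $R$. If the orbit of $(\varphi,y)$ follows the front and reaches $\Sigma$ after a large distance $\ell$, the standard expansion for passage near a saddle-focus [9] gives
$$
Z=i\delta+Jz+O(|z|^{1+\kappa}),\qquad y=y_1(\varphi)|z|^2+O(|z|^{2+\kappa}),\qquad z=c(\varphi)e^{\nu\ell}. \tag{6}
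$$
Here $J$ is real-linear and invertible, $y_1>0$, and the error bounds also hold for derivatives in $(\varphi,\ell,U)$. A superscript $+$ will denote these variables for the passage into a front. A superscript $-$ denotes those of the mirror image of the passage out of a front. In the rest of the proof of (A), $o(1)$ means small in $C^1$ as $\delta\to0$ with $U_0$ fixed.

Matching at $\Sigma$ requires $Z^-=\overline{Z^+}$. Divide $z^\pm$ by a suitable complex multiple of $\delta$. The condition becomes $z^-=I(z^+)+o(1)$, where
$$
I\big(z_1+i(1+z_2)\big)=z_1+2\Delta z_2+i(1-z_2)
$$
for some real $\Delta$. Let $\varrho=|I(0)|=2\sqrt{1+\Delta^2}$. Choose the fixed point $x_*+i$ of modulus $\varrho$ with $\Delta x_*\le0$, and write $z^\pm=\varrho\, e^{\alpha^\pm+i\theta^\pm}$. At that point
$$
\varrho^2d\alpha^+=x_*dz_1+dz_2,\qquad \varrho^2d\alpha^-=x_*dz_1+(2\Delta x_*-1)dz_2 .
$$
Since $1+|\Delta x_*|\ge\varrho^2/4$, the pair $(z_1/\varrho,z_2)$ is a smooth function of small $\alpha^\pm$, with bounds independent of $\Delta$. From $\varrho e^{\alpha^\pm}\sin\theta^\pm=1\pm z_2$, the angles are functions of $\alpha^\pm$ with derivatives $O(1/\varrho)$. At the fixed point,
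$$
d\theta^++d\theta^-=-(d\alpha^++d\alpha^-)/x_*. \tag{7}
$$

Now give both plateaus adjoining the $j$th front the winding number $M+k_j$, with $M$ large. We take $k_j=0$ for even $j$ and $k_j\in\{1,2\}$ for odd $j$. On each such plateau, the definition of $\varphi$ reads
$$
\alpha=-\log(\delta/\delta_M)+\chi^{-1}(\varphi-\varphi_0-\theta-2\pi k), \tag{8}
$$
where $\delta_M\propto e^{-2\pi M/\chi}$. We keep $\log(\delta/\delta_M)=O(\varepsilon)$. It remains to determine $\varphi^\pm$ on each arc that joins two fronts.

In case (I), $y^+-y^-$ is a nonvanishing multiple of $(\varphi^+-\varphi_0)^{j_0}$, plus $O(y^+|\varphi^+-\varphi_0|)$. Symmetry makes $j_0$ odd. The two winding numbers at the arc differ, so $y^+/y^-$ stays away from $1$. Hence $\varphi^\pm=\varphi_0+o(1)$.

In case (II), a point of the common manifold and its mirror image have amplitudes $c^+$ and $c^-$ whose product is constant along orbits. A reversible normal-form transformation makes the vector field commute with rotations of $\zeta$ up to $O(\varepsilon^4)$. Comparing the field with its rotated copies in Eq. (5) shows that $c^+c^-$ is independent of $\varphi$ up to $O(\varepsilon^4)$, with derivatives. Hence $\varphi^++\varphi^-=2\varphi_0+O(\varepsilon^3)$. Conservation of flux gives $|z^-|^2|d\varphi^-|=|z^+|^2|d\varphi^+|$ to leading order, so $\alpha^+-\alpha^-=O(\varepsilon^3)$. Subtracting the two copies of Eq. (8) now yields
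$$
\pm(\varphi^\pm-\varphi_0)=\tfrac12(\theta^+-\theta^-)+\pi(k^+-k^-)+O(\varepsilon^2)+o(1)\quad\text{in }C^1 .
$$

In both cases, Eq. (8) is a contraction with constant $O(\varepsilon)$ on sequences $\alpha=O(\varepsilon)$. Each sequence $(k_j)$ thus gives a unique orbit, and the linearized equations have no nonzero bounded solution. This gives hyperbolicity and transversality. The sequence $\dots0101\dots$ gives $\gamma$, which is symmetric by uniqueness. Replacing one $1$ by $2$ gives the homoclinic orbit. For the end orbit, the wall condition sets the last $\varphi^-$ equal to the label of the wall orbit plus $o(1)$, and the same contraction applies.

The source orbit has $z^+=0$ at its first front. This adds the equation $\alpha^-=o(1)$ there. By Eq. (8), $\partial\alpha/\partial\log\delta=-1+O(\varepsilon)$, so this equation has a simple root, which defines $U_s$. By Eq. (6), $\beta\tau$ is the sum of $\theta-\arg c$ over four plateaus, plus a constant. Equation (7) then gives $\beta\,d\tau/d\log\delta=(4+O(\varepsilon))/x_*+o(1)\ne0$. All other dependence on $U$ contributes $o(1)$ to these derivatives, because $M\,dU/d\log\delta\to0$. Taking $M$ large completes the proof of (A).

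We next show that this background does not transmit the oscillation. Fix $U=U_s$ and consider
$$
\lambda w+\mathcal Aw=0. \tag{9}
$$
On a plateau $m=-U$, the spatial exponents solve $\mu^4+\mu^2-U\mu+\lambda=0$. For $\lambda=i\omega=i\Omega\varepsilon^2$ with $\Omega>0$ bounded, they are
$$
\mu_{1}=\varepsilon(1+q)+O(\varepsilon^3),\quad \mu_{0}=\varepsilon(1-q)+O(\varepsilon^3),\quad \mu_\pm=\pm i-\varepsilon+O(\varepsilon^2),
$$
where $q=\sqrt{1-i\Omega}$. Moreover, $\mathrm{Re}(\mu_+-\mu_-)\sim\omega$ for small $\omega$ and $\varepsilon$.

Put $\Gamma=\mu_0-\mu_+$. Its real part decreases through zero at a frequency $\omega_*=\varepsilon^2(4\sqrt3+O(\varepsilon))$. There,
$$
q=2-i\sqrt3+O(\varepsilon),\qquad \Gamma=-i\big(1-\sqrt3\,\varepsilon+O(\varepsilon^2)\big),\qquad \partial_\lambda\Gamma=\frac1{2\varepsilon q}+O(1). \tag{10}
$$
The common decay rate $\rho=-\mathrm{Re}\,\mu_+$ at this frequency satisfies $2\rho>\sigma$.

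We represent planes of solutions of Eq. (9) by bivectors. On either kind of plateau, the three leading bivector exponents are $\mu_1+\mu_j$, with $j=+,-,0$. For $\omega\ge\omega_*$ the one with $j=+$ has maximal real part, and we keep this label for the leading exponent at all larger $\omega$.

Let $p_j$ be the amplitudes at $+\infty$, along the wall orbit, of the plane satisfying the wall conditions. Along the source orbit, let $\Xi$ be the covector given by exterior multiplication with the plane of solutions decaying at $+\infty$. Let $\tilde p_j$ be its amplitudes at $-\infty$, with $x=0$ on $\Sigma$.

**(B)** *For small $\varepsilon$ and every $\lambda=in\omega_*$ with $n\ge1$, Eq. (9) along $\gamma$ has two spatial multipliers inside the unit circle and two outside. It has no nonzero bounded solution along the homoclinic orbit, or along the end orbit with its wall conditions. Also $p_+\tilde p_+\ne0$. For $n=1$, the ratio $K=-p_0\tilde p_0/(p_+\tilde p_+)$ satisfies $|K|<1$.*

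Divide the bivector propagators by the leading plateau exponential. The diagonal part is then nonexpanding. The remainder decays exponentially in $X$ away from each kink or arc, so it can be cut off outside bounded $X$ intervals with uniformly small error. It suffices to examine sequences $\varepsilon\to0$ along which $\Omega$ converges or tends to infinity.

Suppose first that $\Omega$ converges. Let $H=w'-(w'''+w'+mw)/\lambda$, and let $A_\pm$ be the envelopes of $-(w''\pm iw')/2\varepsilon$. The averaged form of Eq. (9), with $a=0$ on a kink, is
$$
\ddot H+B\dot H+i\Omega H=-a(A_++A_-),\qquad \dot A_\pm=\tfrac12(BA_\pm+a\dot H).
$$
On a kink, four independent solutions are $H=e^{\pm qX}/\cosh X$ and $A_\pm=\cosh X$. The bivector components $\pm$ are the products of $e^{qX}/\cosh X$ with $A_\pm$, and they pass unchanged. Component $0$ enters as the product of the two $H$ solutions, which decays on the far side. A kink therefore acts on $(+,-,0)$ as $\mathrm{diag}(1,1,0)$.

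On an arc, $A_\pm=a(H/2+g_\pm)$ with constant $g_\pm$. The function $f=(A_++A_-)/2$ obeys
$$
(S+i\Omega)f=\tfrac12i\Omega(g_++g_-)a,\qquad S=\partial_X^2-1+\tfrac32a^2. \tag{11}
$$
The solution with $g_\pm=0$ and $f\sim e^{qX}$ at $-\infty$ behaves as $t_0e^{qX}$ at $+\infty$. Since $S$ is self-adjoint, $t_0\ne0$. Because $g_\pm$ are conserved, an arc multiplies the components $\pm$ by $t_0$ and couples them only into component $0$. The next kink removes component $0$, and a plateau longer than $\varepsilon^{-3}$ removes component $-$.

Consequently, the propagator between the midpoints of successive long plateaus at $+U$ has the form
$$
\begin{pmatrix}t_1&*\\0&0\end{pmatrix}+o(1), \tag{12}
$$
where the first row and column refer to component $+$. The entries are bounded and $|t_1|$ is bounded below. The source orbit begins with a kink, so also $\tilde p_0/\tilde p_+\to0$.

The wall conditions become $g_+=g_-$ and $\dot f=-2af$ at $X_0$. With this Robin condition $S$ is again self-adjoint. The wall plane therefore contains a growing solution with $g_\pm=0$ and a decaying one with $g_\pm=1$. Hence $p_+$ stays away from zero and $p_0/p_+$ is bounded.

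Suppose instead that $\Omega\to\infty$. Expand $w=\sum w_j$ in the modes for $m=0$, whose exponents solve $\mu^4+\mu^2+\lambda=0$. Then
$$
w_j'=\mu_jw_j-\frac{m\,w}{4\mu_j^2+2},
$$
and the denominators stay away from zero. The plateau eigenbases differ from this basis by $o(1)$. A growing and a decaying exponent differ in real part by much more than $\varepsilon$, except for a pair whose difference tends to $2i$. The coefficient $m$ is $\varepsilon$ times slowly varying multiples of $1$ and $e^{\pm ix}$, so it does not resonate with that pair.

By the Riemann-Lebesgue lemma, component $+$ decouples and is multiplied by the exponential of a bounded integral. Equation (12) follows again. The coordinates of the plane $w=w'=0$ are differences of pairs of exponents. Its $+$ coordinate is the difference of the two decaying ones, which is comparable to the largest. So $p_+$ again stays away from zero.

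Products of matrices (12) preserve a narrow cone around component $+$. The bivector monodromy of $\gamma$ therefore has a strictly dominant eigenvalue $\Theta$. Symmetry makes the four multipliers occur in reciprocal pairs, so exactly two lie outside the unit circle. The plane decaying at $-\infty$ lies in the cone. The covectors defined by decay at $+\infty$ and by the right wall do not vanish on that cone. This proves (B).

Two further quantities must be shown not to vanish identically. One is $K$. To define the other, let $w$ be the decaying solution of Eq. (9) along the wall orbit that satisfies the wall conditions, normalized by its $\mu_+$ amplitude. Let $\hat m$ be the decaying solution of
$$
\hat m'''+\hat m'+m\hat m=-|w|^2,\qquad \hat m(0)=\hat m'(0)=0 .
$$
Let $b(\omega)$ be its tail amplitude divided by the tail amplitude $c_w$ of the wall orbit. This measures how the oscillation displaces the mean pattern.

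**(C)** *For small $\varepsilon$, neither $K(i\omega)$ nor $\mathrm{Im}\,(b(\omega)/\nu)$ vanishes identically near $\omega_*$.*

Equation (5) applies to the combined system for $(m,w,\bar w,\hat m)$ when $\Omega$ is near $4\sqrt3$. Thus $b$ and $p_0/p_+$ are real-analytic in $\Omega$ and converge to their averaged values.

To find these values, retain the time derivative, with $T=\varepsilon^2t$. This adds $-\partial_TH$ to the first equation of (4), where $\dot H=B-\langle B\rangle$. The wall makes $A$ real, and $\log A-H/2$ is a function of $X$ plus a function $g(T)$. Eliminating $B$ gives
$$
\partial_TA+\ddot A=(1+\partial_Tg)A-\tfrac12A^3,\qquad \dot A=-A^2\ \text{ at }X_0 .
$$
The averaged equations for $w$ and $\hat m$ are Taylor coefficients of this equation. Take $g=re^{i\Omega T}+\text{c.c.}$ and $A=a+r(fe^{i\Omega T}+\text{c.c.})+r^2f_2+\cdots$, where $f_2$ is the second-order mean. We obtain $(S+i\Omega)f=i\Omega a$ and $Sf_2=2\,\mathrm{Re}(i\Omega\bar f)-3a|f|^2$. Hence $F=f_2-2\,\mathrm{Re}f$ satisfies
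$$
SF=-3a|f|^2,\qquad \dot F+2aF=-2|f|^2\ \text{ at }X_0. \tag{13}
$$

The Robin problem for $S$ is invertible, because the decaying solution $\dot a$ of $S\dot a=0$ has $\ddot a+2a\dot a=-a\ne0$ at $X_0$. So $f$ is analytic for all real $\Omega$ in the norm $\sup e^{0.9X}|f|$, and is $O(\Omega)$ near zero. For $\Omega>0$ we have $f/a\to1$ at infinity. Equation (13) then shows that the averaged value
$$
b=2+\lim_{X\to\infty}F/a=2+O(\Omega^2)
$$
is analytic in $\Omega$ and not identically zero.

Similarly, $f=a+f_\infty e^{-qX}+\cdots$, where $f_\infty$ is proportional to $p_0/p_+$ and analytic while $1<\mathrm{Re}\,q<3$. For small $\Omega$, the equation for $f$ gives $f=4e^{-X}+f_\infty e^{-qX}+O(\Omega e^{-2.9X})$. Since $f\to0$, we have $f_\infty\to-4$. There is therefore an $\Omega$ near $4\sqrt3$ at which $bf_\infty\ne0$. The averaged $b$ is real and $\nu\to i$, so $\mathrm{Im}(b/\nu)\not\equiv0$ and $p_0\not\equiv0$ for small $\varepsilon$.

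The coefficient $\tilde p_0$ vanishes in the averaged limit, so it needs a different argument. Near $-\infty$ the source orbit is a convergent series in $e^{2\sigma x}$. Equation (9) thus has Frobenius solutions $w_\mu\sim e^{\mu x}$ that are meromorphic in $\mu$, and $\tilde p_0=\Xi(w_{\mu_1}\wedge w_{\mu_0})$.

Near $+\infty$, choose an analytic coordinate $\eta$ on the stable curve of $\gamma$ in which the return map is $\eta\mapsto\Lambda\eta$. The bivector propagator $P(\lambda,\eta)$ over one return is entire in $\lambda$, and
$$
\Xi(\Lambda\eta)P(\lambda,\eta)=\Theta\,\Xi(\eta).
$$
Solving in powers of $\eta$ requires inverting $\Lambda^jP(\lambda,0)-\Theta$ for $j\ge1$. This is possible at $i\omega_*$, where $\Theta$ is dominant, and the tail of the series converges by contraction. Hence $\Xi$ continues meromorphically as a function of $(\lambda,\Theta)$.

The multipliers of $\gamma$ are reciprocal in pairs, so their monodromy group in $\lambda$ has order dividing $8$. The eighth power of any loop therefore returns $\Xi$ to itself. On the other hand, $\mu^4+\mu^2-U\mu$ has three distinct critical values, near $0$ and $-\frac14\pm iU/\sqrt2$. Its monodromy group is thus $S_4$. Eighth powers of loops still produce all three-cycles, which act transitively on unordered pairs of roots. If $\tilde p_0\equiv0$, then $\Xi$ would annihilate all six bivectors $w_{\mu_i}\wedge w_{\mu_j}$, forcing $\Xi=0$. This contradiction proves (C).

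We now fix $U_s$ and construct the oscillation on the half-line. Let $m_\ell$ be the steady solution that starts on the wall line, follows the wall orbit and then the source orbit, crosses $\Sigma$ at $x=\ell$, and converges to $\gamma$. By (A) and Eq. (6), it exists for all large $\ell$, at
$$
U(\ell)=U_s+\mathrm{Re}(Ge^{\nu\ell})+O(e^{-(\sigma+\kappa)\ell}),\qquad G\ne0. \tag{14}
$$
We call quantities of size $O(e^{-\kappa\ell})$ *negligible*.

Eigenvalues are the zeros of the pairing between the wall plane and the decaying plane. Evaluate this pairing at $x=\ell/2$. On the two sides, $m_\ell$ differs negligibly as an orbit from the wall orbit and the source orbit. Gronwall's inequality shows that, near $i\omega_*$, the pairing equals
$$
p_+\tilde p_+e^{(\mu_1+\mu_+)\ell}\left[1-K(\lambda)e^{\Gamma(\lambda)\ell}+O(e^{-\kappa\ell})\right]. \tag{15}
$$
Equations (14) and (15) may be differentiated in $\ell$, since Eq. (6) may. Near $in\omega_*$ with $n\ge2$, the bracket is $1+o(1)$. Only finitely many $n$ need to be considered, because $\mathcal A$ is a lower-order perturbation of the self-adjoint operator $\partial_x^4$, so its resolvent is $O(1/n)$ for large $n$.

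By (B) and (C), $|K(i\omega_*)|<1$ and $K\not\equiv0$. For $\lambda=i\omega$, the modulus of the eigenvalue condition gives
$$
\ell=-\frac{\log|K(i\omega)|}{\mathrm{Re}\,\Gamma(i\omega)}+\text{negligible}. \tag{16}
$$
Thus $\omega_*-\omega$ is of order $1/\ell$, or of order $(\log\ell)/\ell$ if $K(i\omega_*)=0$. The phase condition selects a sequence $(\ell_k,\omega_k)$ with $\ell_{k+1}-\ell_k\to2\pi/|\Gamma(i\omega_*)|$.

Put $\Phi=\ell\,\partial_\lambda\Gamma+\partial_\lambda K/K\sim\ell\,\partial_\lambda\Gamma$. The eigenvalue $i\omega_k$ is simple, and $d\lambda/d\ell\sim-\Gamma/\Phi$ has nonzero real part by Eq. (10). No higher multiple of $i\omega_k$ is an eigenvalue.

Suppose that $dU/d\ell\ne0$ at $\ell_k$, which means that the wall line is transverse to $W^s(\gamma)$. We solve Eqs. (2) and (3) in a multiple-shooting form that lets the background stretch. Let $\hat x$ be the coordinate along the reference orbit, and require $(m,m',m'')$ to lie on a fixed cross-section once in each period. Set $dx/d\hat x=1+\sum_j\eta_j\psi_j(\hat x)$, with one smooth bump $\psi_j$ between successive sections or walls.

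We take $(\eta_j)$ bounded and $m$ bounded in $C^3$. We require $e^{\kappa\hat x}W$ to have one $s$ derivative and four $\hat x$ derivatives in $L^2$, and we normalize its first harmonic by one complex linear condition near the wall. The equations are analytic in these spaces.

At $r=0$ their linearization in $(m,\eta,W,U,\omega)$ is invertible. Hyperbolicity and transversality determine $(m,\eta)$ from $U$. The harmonics $|n|\ge2$ are invertible, and the simple transversal crossing handles $|n|=1$ together with $(U,\omega)$. The implicit function theorem gives a branch on the half-line, with
$$
U_\infty(r)=U(\ell_k)+U_2r^2+O(r^3).
$$

**(D)** *For arbitrarily large $k$, both $dU/d\ell$ and $U_2$ are nonzero.*

Along the branch, write $\omega=\omega_k+r^2\omega_2+\cdots$ and $m=m_\ell+r^2m_2+\cdots$. Let the crossing of $\Sigma$ move by $r^2\ell_2$. Let the first two harmonics of $W$ be $w_1+r^2w_3$ and $rw_2$. Then
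$$
\begin{aligned}
m_2'''+m_2'+m_\ell m_2&=UU_2-|w_1|^2,\\
(2i\omega_k+\mathcal A)w_2&=-\tfrac12(w_1^2)',\\
(i\omega_k+\mathcal A)w_3&=-i\omega_2w_1-(m_2w_1+w_2\bar w_1)'.
\end{aligned}
$$
Since $p_+\tilde p_+\neq0$, the eigenfunction $w_1$ is the decaying wall solution plus a growing mode that becomes comparable to it only near $x=\ell$. It is $O(\ell^Ce^{-\rho x})$ on $[0,\ell]$ and decays exponentially beyond.

Because $2\rho>\sigma$, the variation-of-constants integral for $m_2$ is dominated by the wall region. Up to a negligible error, its effect is to replace $c_w$ by $c_w(1+r^2b)$. The matching that gave Eq. (14) therefore gives
$$
U_2=\mathrm{Re}\big(G\nu\,\xi\,e^{\nu\ell}\big)+O\big((1+|\ell_2|)e^{-(\sigma+\kappa)\ell}\big),\qquad \xi=b(\omega_k)/\nu+\ell_2 . \tag{17}
$$
It also gives $m_2-\ell_2\partial_\ell m_\ell=O(e^{-\sigma x})$ on $[0,\ell]$.

By (B) with $n=2$, the equation for $w_2$ is uniformly invertible with an exponential weight on the plateau whose rate lies between $\mathrm{Re}\,\mu_-$ and $\mathrm{Re}\,\mu_+$. So $w_2$ also decays exponentially and differs negligibly from its counterpart along the wall orbit.

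Apart from the terms in $\omega_2$ and $\ell_2$, the forcing of $w_3$ thus decays exponentially faster than $w_1$. Its only non-negligible effect on Eq. (15) is to multiply the ratio of tail amplitudes $p_0/p_+$ by $1+r^2\Psi(\omega)$. The function $\Psi$ is determined by the wall orbit alone and is meromorphic in $\omega$ near $\omega_*$. The solvability condition is
$$
\Psi+i\omega_2\Phi+\ell_2\Gamma=0,\qquad\text{so}\qquad \ell_2=-\frac{\mathrm{Re}(\Psi\bar\Phi)}{\mathrm{Re}(\Gamma\bar\Phi)},
$$
up to negligible errors.

We do not need the value of $\Psi$. Since $\ell_2$ is real, $\mathrm{Im}\,\xi=\mathrm{Im}(b/\nu)$. By (C) and Eq. (16), its modulus is at least $\ell^{-C}$. By Eq. (16) again, $\mathrm{Re}\,\xi/\mathrm{Im}\,\xi$ differs negligibly from a rational function of $\log(\omega_*-\omega)$ with meromorphic coefficients. Such a function has a finite or infinite limit as $\omega\uparrow\omega_*$. Hence $\arg\xi$ converges as $k\to\infty$.

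By Eqs. (14) and (17), each of $dU/d\ell$ and $U_2$ can now vanish only if $\beta\ell_k$ is within $o(1)$ of one particular angle modulo $\pi$. By Eq. (10), the increments of $\beta\ell_k$ tend to $2\pi+2\sqrt3\pi\varepsilon+O(\varepsilon^2)$. Three consecutive values are therefore separated modulo $\pi$, and one of them avoids both angles. This proves (D).

We now pass to finite intervals. Fix a large $k$ as in (D). Since $d\tau/dU\ne0$, the background wavelength $\tau(U_\infty(r))$ is strictly monotone on some interval $[0,r_0]$.

Take $N$ periods of $\gamma$ at $U=U_\infty(r)$ and divide them into blocks of $N_0$ periods, adding any remainder to the last block. Replace the first block by the beginning of the half-line solution, and the last by the final part of the end orbit. In each other block, either keep $\gamma$ or insert the homoclinic excursion at its center. Joining the pieces with cutoffs gives $2^{\lfloor N/N_0\rfloor-2}$ approximate solutions. Their residuals are $O(e^{-\kappa N_0})$ in the norms above, uniformly in $N$.

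At $r=0$, the linearized problems on the half-line, on $\gamma$, on the homoclinic orbit and on the end orbit are all invertible. For the last three this follows from (A) and (B), which persist for $(U,\omega)$ near $(U_s,\omega_*)$. Join their inverses with a partition of unity that varies over $N_0$ periods, as in the usual shadowing argument [10]. Do this first for $(m,\eta)$ at given $U$, and then for $(W,U,\omega)$. The commutators are $O(1/N_0)$, so a Neumann series gives an inverse bounded independently of $N$ and of the choices made.

After decreasing $r_0$, this bound holds for all $r\le r_0$. The Newton-Kantorovich theorem then gives exact solutions of Eq. (1) within $O(e^{-\kappa N_0})$ of the approximations. They depend continuously on $r$ and are smooth by parabolic regularity. Each excursion changes the length by a bounded amount, so their lengths are
$$
L(r)=N\left[\tau(U_\infty(r))+O(1/N_0)\right]. \tag{18}
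$$

Fix $N_0$ so large that the error in Eq. (18) is much smaller than the change of $\tau(U_\infty(r))$ on either half of $[r_0/2,r_0]$. Given a large $L$, let $N=\lfloor L/\tau(U_\infty(3r_0/4))\rfloor$. For every choice of excursions, the intermediate value theorem supplies $r\in[r_0/2,r_0]$ with $L(r)=L$.

The choices can be read from the distances between fronts in the mean pattern. The orbits are therefore distinct, and there are at least $e^{hL}$ of them. Their first harmonic is nonzero, so their minimal period is $2\pi/\omega$, with $\omega$ close to $\omega_k$. The normalization and the weighted bound on $W$ give both bounds on $v=r^2\langle W^2\rangle$.

It remains to prove instability. By Eqs. (10) and (15), the zero next to $i\omega_k$ on the unstable side is
$$
\lambda_1=i\omega_k+\frac{4\pi\varepsilon}{\ell_k}\left(\sqrt3+2i+O(\varepsilon)+o(1)\right).
$$
We need the four linear problems to be invertible at $\lambda+in\omega_k$, for every integer $n$ and all $\lambda$ on a small circle around $\lambda_1$. For $n\ne-1$ this follows from (B) and Eq. (15). For $n=-1$ we must consider Eq. (9) with small $\lambda$ in a narrow sector about the direction $\sqrt3+2i$.

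At $\lambda=0$, transversality splits the solutions into a stable line, an unstable line, and a center plane spanned by $m'$ and $\partial_Um$. This splitting persists for small $\lambda$. Use center coordinates $w\approx a_1(m'-\lambda)+a_2\lambda\,\partial_Um/U$. The identity $(\lambda+\mathcal A)(m'-\lambda)=-\lambda^2$ shows that one period of $\gamma$ acts on $(a_1,a_2)$ by
$$
1+\lambda\begin{pmatrix}0&-U^{-1}d\tau/dU\\ \tau&0\end{pmatrix}+O(\lambda^2).
$$
The trace of the first-order term vanishes because the multipliers are reciprocal. The displayed matrix has nonzero eigenvalues that are either real or imaginary. So $\gamma$ is hyperbolic in the sector, with two multipliers on each side of the unit circle.

An excursion changes the center map by only $O(\lambda)$. A wall selects the line $a_1=O(\lambda)a_2$, which is transverse to both eigenvectors. Hence the homoclinic and end problems are invertible in a sector of fixed radius. The half-line pairing is analytic there and nonzero for very small $\lambda$, so its zeros are isolated. For large $k$, the required circle therefore exists and can be taken in $\mathrm{Re}\,\lambda>0$.

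Take $r_0$ small and $N_0$ large enough for this circle as well. The same partition of unity then bounds the inverse of the Floquet operator $\lambda+\omega\partial_s+\mathcal A+r\partial_x(W\,\cdot)$ on the circle, uniformly over all our orbits. If this operator were invertible throughout the disk, the maximum principle would give the same bound at $\lambda_1$. But the cut-off half-line eigenfunction is an approximate null vector there, with error $O(r_0+e^{-\kappa N_0})$. Every orbit thus has a Floquet exponent in the disk, which completes the proof.

In conclusion, the localization found numerically at $L=50$ occurs in the KS equation at every large size. The period, the amplitude and the width of the oscillating region remain of fixed size, while the number of orbits grows at least exponentially. Reflection gives an equal number localized at the right wall. Localized oscillations of nearly the same shape and period can therefore sit in exponentially many different steady backgrounds.

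The construction leaves two questions open. Our orbits have small amplitude, a long though fixed period, and their oscillation at a wall. The first question is whether comparable families can be localized in the interior, as some orbits of Ref. [2] are. The second is what fraction of all UPOs are localized, and what weight they carry in averages over the chaotic attractor. We have not shown that our orbits lie on the attractor reached from typical initial data, and the theorem does not address the dimension estimate of Ref. [2].

---

[1] R. Artuso, E. Aurell, and P. Cvitanović, Nonlinearity **3**, 325 (1990); E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] S. M. Zoldi and H. S. Greenside, "Spatially Localized Unstable Periodic Orbits," arXiv:chao-dyn/9704005.

[3] Y. Lan and P. Cvitanović, Phys. Rev. E **78**, 026208 (2008). P. Cvitanović, R. L. Davidchack, and E. Siminos (arXiv:0709.2944) found over 30,000 relative periodic orbits at $L=22$. M. N. Gudorf (Ph.D. thesis, Georgia Institute of Technology, 2020) glued space-time patterns numerically.

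[4] P. Zgliczyński, Found. Comput. Math. **4**, 157 (2004); J.-Ll. Figueras and R. de la Llave, arXiv:1605.01085; A. Loh and J. D. Mireles James, arXiv:2611.16706. J. B. van den Berg and E. Queirolo (arXiv:2009.13597) validated a Hopf bifurcation. D. Wilczak and P. Zgliczyński (arXiv:1710.00329) proved symbolic dynamics in one small cell, and hence infinitely many orbits with unbounded periods. These works use periodic boundary conditions at specified sizes, whereas we bound the period and let the size grow.

[5] Wall modes and the accumulation of eigenvalues on long plateaus are treated by S. M. Tobias, M. R. E. Proctor, and E. Knobloch, Physica D **113**, 43 (1998), and by B. Sandstede and A. Scheel, Physica D **145**, 233 (2000). Equation (15) is an expansion of the type used in the latter paper.

[6] D. Michelson, Physica D **19**, 89 (1986).

[7] Multiple fronts and spatial chaos near such cycles are familiar. See K. L. Adams, J. R. King, and R. H. Tew, J. Eng. Math. **45**, 197 (2003); J. S. W. Lamb, M. A. Teixeira, and K. N. Webster, J. Differential Equations **219**, 78 (2005); and, for Bykov cycles, J. Knobloch, J. S. W. Lamb, and K. N. Webster, J. Differential Equations **257**, 2984 (2014). The contraction (8) follows the anti-integrable idea of S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

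[8] J. B. McLeod, S. V. Raghavan, and W. C. Troy, Differential Integral Equations **10**, 1 (1997). Their equation $\epsilon w'''+w'=1-w^2$ corresponds to $m=Uw(\varepsilon x)$ and $\epsilon=\varepsilon^2$.

[9] B. Deng, J. Differential Equations **79**, 189 (1989); A. J. Homburg and B. Sandstede, in *Handbook of Dynamical Systems*, Vol. 3 (Elsevier, 2010).

[10] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978); X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990); K. Palmer, *Shadowing in Dynamical Systems* (Kluwer, 2000).
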